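\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{A Simple Approximation Algorithm for\\ Balanced Star Districting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanced star districting asks for vertex-disjoint stars of maximum total weight in a graph whose vertices carry two populations, where each population must make up at least a $1/c$ fraction of every star. For constant $c>2$, Dharangutte, Gao, Huang, and Yu [FORC 2025] gave one algorithm with approximation ratio $O(\sqrt n)$ on general graphs, $O(\log n)$ on planar graphs, $O(h^2\log n)$ on graphs excluding an $h$-vertex minor, and $O(1)$ on trees and outerplanar graphs. Chen et al.\ [FORC 2026] obtained constant ratios for planar and minor-free graphs by a finer analysis of that algorithm.

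We give a short, self-contained proof of all four guarantees, without the logarithms. Our algorithm is deterministic. It repeatedly picks a balanced star of large weight per unit price and doubles the prices of its vertices. It then colors the picked stars greedily and returns the heaviest color class. One sampling argument shows that the ratio is $O(d+1)$, where $d$ is the largest edge-to-vertex ratio of a graph whose $1$-subdivision occurs in the input. Each of the four guarantees then reduces to counting edges.
\end{abstract}

\section{Introduction}

This paper concerns the problem of packing balanced stars in a graph. The vertices model geographic blocks, each with residents from two communities. A star district consists of a block and some of its neighbors, and it is $c$-balanced if each community holds at least a $1/c$ share of its population. We wish to cover as much population as possible by disjoint $c$-balanced star districts.

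Dharangutte, Gao, Huang, and Yu~\cite{DGHY25} proposed this problem as a model of redistricting in which contiguity, compactness, and balance are hard constraints. Their main theorem~\cite[Theorem~5]{DGHY25} provides a single polynomial-time algorithm whose approximation ratio adapts to the input graph. Its proof has three stages. First, an exponential-size linear program is solved by a modified Whack-a-Mole algorithm~\cite{BKS23}, with a separation oracle derived from an FPTAS. Second, the fractional solution is rounded at random, following Chan and Har-Peled~\cite{CH12}. Third, the loss in rounding is bounded class by class. This takes scattering separators for planar and minor-free graphs, and separate arguments for outerplanar graphs, trees, and general graphs. Chen et al.~\cite{CCDGHY26} keep the first two stages and sharpen the third for sparse graphs, using a charging scheme built from random edge orientations and contractions.

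Our purpose is to prove the theorem with much less machinery. We replace all three stages, and we use no lemma from either paper.

\subsection{Our Results and Technical Overview}

We prove one approximation bound that holds for every graph $G$. It depends only on the \emph{subdivision density} $d(G)$, the largest value of $|E(J)|/|V(J)|$ over graphs $J$ that appear in $G$ with every edge subdivided exactly once. Table~\ref{tab:results} lists the consequences.

\begin{table}[htbp]
\caption{Approximation ratios for $c$-balanced star districting with constant $c>2$. Our ratio is $O(d(G)+1)$ in every row.}\label{tab:results}
\centering\small
\medskip
\begin{tabular}{lcccc}
\toprule
Graph Type & \cite{DGHY25} & \cite{CCDGHY26} & $d(G)$ at most & Theorem~\ref{thm:main}\\
\midrule
General & $O(\sqrt n)$ & & $\sqrt n$ & $O(\sqrt n)$\\
Planar & $O(\log n)$ & $O(1)$ & $3$ & $O(1)$\\
$H$-minor-free, $h=|V(H)|$ & $O(h^2\log n)$ & $O_h(1)$ & $3h^2$ & $O(h^2)$\\
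Tree or outerplanar & $O(1)$ & $O(1)$ & $3$ & $O(1)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Collecting Districts.}
Give every block price $1$. Repeatedly pick a balanced star whose weight per unit price is at least half the best possible, and double its prices, until the total price reaches $n^2$. Each block is then used $O(\log n)$ times, while the picked stars have total weight $\Omega(\log n)$ times the optimum. The prices are small integers throughout. Hence the number of rounds is plainly polynomial, and each star can be found with a knapsack table in which only one quantity is rounded.

\paragraph{Making Them Disjoint.}
Suppose that each block lies in at most $k$ of the picked stars. In a random sample taken at rate $\Theta(1/k)$, many of the remaining overlaps are paths center--leaf--center that no third star touches. These paths form a $1$-subdivision in $G$, so there are few of them. It follows that the stars can be colored greedily with $O((d(G)+1)k)$ colors, so that stars of one color are disjoint. When we take the heaviest color, the two factors of $\log n$ cancel. Randomness appears only in the analysis.

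\subsection{Related Work}

\paragraph{Districting.}
The first constant ratios for planar, minor-free, and bounded-expansion graphs are due to Chen et al.~\cite{CCDGHY26}. They also study districts of larger radius and districts with a weight threshold, which we do not consider. On general graphs, a ratio of $n^{1/2-\delta}$ is $\mathsf{NP}$-hard to achieve for every constant $\delta>0$~\cite[Theorem~4]{DGHY25}. Our oracle borrows an idea from the FPTAS in~\cite{DGHY25}: of the two linear inequalities that express balance, optimize the tighter one exactly, and let the slack in the other absorb the rounding error.

\paragraph{Algorithms.}
Our tools are classical. Price doubling is the fractional packing method of Garg and K\"onemann~\cite{GK07} with a constant step size, and the oracle uses knapsack scaling~\cite{IK75}. Rounding a fractional packing by coloring a multiset is known from independent sets of rectangles; see Chalermsook~\cite{Cha11}. The sampling argument is the technique of Clarkson and Shor~\cite{CS89}, in the form used to color pseudo-disks by Aloupis et al.~\cite{ACCLS09} and by Micek and Pinchasi~\cite{MP13}. Its closest relative in graphs is the shallow packing lemma of Har-Peled and Quanrud~\cite{HQ17}, a probabilistic bound on the density of intersection graphs of bounded-radius subgraphs with bounded overlap. The parameter $d(G)$ is a variant of the density of shallow topological minors~\cite{NO12}. Our contribution is to show that these tools suffice, and that this one parameter accounts for all four guarantees, including $O(\sqrt n)$.

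\subsection{Open Problems}

We have chosen constants to keep the arithmetic short. On trees, for instance, the explicit ratio $4+\varepsilon$ from the rounding analysis in~\cite{DGHY25} is far better than ours. It would be useful to have an equally simple algorithm with a small constant on planar graphs. We also do not know whether ratio $O(h)$ is achievable on $K_h$-minor-free graphs.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple, and have at least one vertex. The input is a graph $G=(V,E)$ with $n\ge2$ vertices, called \emph{blocks}, and populations $p_1,p_2:V\to\mathbb Z_{\ge0}$ written in binary. The \emph{weight} is $w:=p_1+p_2$. For any function $f$ on $V$ and any $S\subseteq V$, we write $f(S):=\sum_{u\in S}f(u)$.

\paragraph{$c$-Balanced Star Districting.}
A \emph{star district}, or simply a \emph{star}, is a set $S\subseteq V$ containing a block, its \emph{center}, that is adjacent to all other blocks of $S$. It is \emph{$c$-balanced}, or simply \emph{balanced}, if $\min\{p_1(S),p_2(S)\}\ge w(S)/c$. A \emph{$c$-balanced star districting} is a collection of pairwise disjoint balanced stars, and $\OPT$ denotes the largest total weight of one.

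A \emph{family} $\cF$ of stars may contain repetitions, and repeated copies count as different members. Its weight is $w(\cF):=\sum_{S\in\cF}w(S)$. Its \emph{depth} is the largest number of members that contain a common block.

\paragraph{The Range of $c$.}
Throughout, $c>2$ is a rational constant. The strict inequality is also needed in~\cite{DGHY25}, whose LP solver (Theorem~6 there) requires a precision $0<\varepsilon<(c-2)/c$. It cannot be dropped unless $\mathsf P=\mathsf{NP}$, as the reduction behind~\cite[Theorem~3]{DGHY25} shows. Given positive integers $t,s_1,\dots,s_m$, take a star graph with populations $(t,0)$ at the center and $(0,s_i)$ at the leaves. For $c=2$ we have $\OPT>0$ exactly when some of the $s_i$ sum to $t$, so any finite approximation ratio would decide \textsc{SubsetSum}.

\paragraph{Graph Types.}
A \emph{minor} of $G$ is obtained from a subgraph of $G$ by contracting edges and discarding parallel copies. We call $G$ \emph{$H$-minor-free} if no minor of $G$ is isomorphic to $H$. The \emph{$1$-subdivision} of a graph $J$ replaces each edge of $J$ by a path of length two through a new vertex.

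\begin{definition}
The \emph{subdivision density} $d(G)$ is the maximum of $|E(J)|/|V(J)|$ over all graphs $J$ whose $1$-subdivision is isomorphic to a subgraph of $G$, not necessarily induced.
\end{definition}

\section[A Doubling Algorithm for c-Balanced Star Districting]{A Doubling Algorithm for $c$-Balanced Star Districting}

This section proves the following theorem, which contains~\cite[Theorem~5]{DGHY25}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $G$, $p_1$, and $p_2$, returns a $c$-balanced star districting $\cT$ with
\[
\OPT\le\bigl(216\,d(G)+18\bigr)\cdot w(\cT).
\]
In particular, its approximation ratio is
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $O(\sqrt n)$ on every graph;
\item $O(1)$ on planar graphs;
\item $O(h^2)$ on $H$-minor-free graphs, where $h=|V(H)|$;
\item $O(1)$ on trees and outerplanar graphs.
\end{enumerate}
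\end{theorem}

The procedure is Algorithm~\ref{alg:main}. It needs to know neither $d(G)$ nor the class of $G$. Section~\ref{sec:oracle} supplies its oracle, Section~\ref{sec:doubling} analyzes the loop, and Section~\ref{sec:coloring} analyzes the coloring. Section~\ref{sec:classes} bounds $d(G)$, and Section~\ref{sec:together} concludes the proof.

\begin{algorithm}[htbp]
\caption{Double, then color}\label{alg:main}
\DontPrintSemicolon
Set $y(u)\gets1$ for all $u\in V$, and let $\cF$ be the empty family.\;
\While{$y(V)<n^2$}{
  Call the oracle of Lemma~\ref{lem:oracle} with prices $y$. If it reports $\OPT=0$, return $\emptyset$.\;
  Add its star $S$ to $\cF$, and double $y(u)$ for every $u\in S$.\;
}
Color $\cF$ greedily so that intersecting members get different colors (Lemma~\ref{lem:coloring}).\;
\Return a color class of largest weight.\;
\end{algorithm}

\subsection{The Oracle}\label{sec:oracle}

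\begin{lemma}\label{lem:oracle}
Given prices $y:V\to\mathbb Z_{\ge1}$, in time polynomial in the input size and $y(V)$ we can either report correctly that $\OPT=0$, or find a balanced star $S$ with
\[
\frac{w(S)}{y(S)}\ge\frac12\cdot\frac{w(T)}{y(T)}\qquad\text{for every balanced star }T.
\]
\end{lemma}

\begin{proof}
Put $\ell_1:=(c-1)p_1-p_2$ and $\ell_2:=(c-1)p_2-p_1$. Then $\ell_1+\ell_2=(c-2)w$, and a star $S$ is balanced exactly when $\ell_1(S),\ell_2(S)\ge0$.

Suppose that $\OPT>0$, and let $T$ be a balanced star maximizing $w(T)/y(T)$. By trying at most $2n^2$ possibilities, we guess a center $z$ of $T$, the largest weight $M>0$ of a block in $T$, and which of $\ell_1(T),\ell_2(T)$ is larger. By symmetry, say $\ell_2(T)\ge\ell_1(T)$. Then
\[
\ell_2(T)\ge\frac{(c-2)M}{2}=2n\theta,\qquad\text{where }\theta:=\frac{(c-2)M}{4n}.
\]
Let $r(u):=\lfloor\ell_2(u)/\theta\rfloor$. A \emph{candidate} is a set $S$ consisting of $z$ and some neighbors of $z$ of weight at most $M$. Its \emph{signature} is the integer pair $(y(S),r(S))$. A block $u$ of weight at most $M$ has $|\ell_2(u)|\le cM$, and so $|r(u)|=O(n)$. Hence there are $O(n^2y(V))$ signatures.

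The usual knapsack recurrence finds, for each signature that occurs, a candidate maximizing $\ell_1$. Start with a list containing only $\{z\}$. For each neighbor $u$ of weight at most $M$ in turn, add $S\cup\{u\}$ for every listed $S$, and then keep for each signature only one set with the largest $\ell_1$. This is correct by induction, since $y$, $r$, and $\ell_1$ are additive.

As $T$ is a candidate, the final list contains a star $S$ with the signature of $T$ and with $\ell_1(S)\ge\ell_1(T)\ge0$. Moreover,
\[
\ell_2(S)\ge\theta\,r(S)=\theta\,r(T)\ge\ell_2(T)-n\theta\ge\tfrac12\ell_2(T)>0.
\]
Thus $S$ is balanced. Adding the two bounds gives $w(S)\ge w(T)/2$, while $y(S)=y(T)$. So among the balanced stars of positive weight in the final lists of all guesses, we return one maximizing $w(S)/y(S)$. If there is none, then $\OPT=0$.
\end{proof}

\subsection{Doubling the Prices}\label{sec:doubling}

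\begin{lemma}\label{lem:doubling}
Suppose that $\OPT>0$. The loop of Algorithm~\ref{alg:main} ends within $n^2$ rounds. If $k$ is the depth of the resulting family $\cF$, then $k\ge1$ and $w(\cF)\ge k\cdot\OPT/9$.
\end{lemma}

\begin{proof}
The total price starts at $n<n^2$. In each round it grows by at least $1$ and at most doubles. So there are between $1$ and $n^2$ rounds, and at the end $n^2\le y(V)<2n^2\le n^3$. A block in $k$ members of $\cF$ has price $2^k$, and therefore $1\le k\le3\log_2n$.

Consider a round that starts with prices $y$ and picks $S$. Sum the guarantee $w(T)\le2y(T)w(S)/y(S)$ over the stars $T$ of an optimal districting. These stars are disjoint, so $\OPT\le2y(V)w(S)/y(S)$. The total price after the round is therefore
\[
y(V)+y(S)\le y(V)\Bigl(1+\frac{2w(S)}{\OPT}\Bigr)\le y(V)\cdot e^{2w(S)/\OPT}.
\]
Multiplying over all rounds gives $n^2\le n\cdot e^{2w(\cF)/\OPT}$. Hence
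\[
\frac{w(\cF)}{\OPT}\ge\frac{\ln n}{2}\ge\frac{k\ln2}{6}\ge\frac k9.\qedhere
\]
\end{proof}

\subsection{Coloring the Districts}\label{sec:coloring}

\begin{lemma}\label{lem:coloring}
Let $d=d(G)$ and $k\ge1$. Any family of $m$ stars in $G$ of depth at most $k$ has at most $(12dk+k-1)m$ intersecting pairs. Moreover, it can be split in polynomial time into at most $(24d+2)k$ classes of pairwise disjoint stars.
\end{lemma}

\begin{proof}
Fix a center $z_A$ for each member $A$. It lies in at most $k-1$ other members. So there are at most $(k-1)m$ pairs in which one member contains the center of the other. Let $N$ be the number of remaining intersecting pairs. For each such pair $\{A,B\}$, fix a block $u_{AB}\in A\cap B$. Since $z_A\notin B$ and $z_B\notin A$, the blocks $z_A,u_{AB},z_B$ are distinct and form a path $P_{AB}$ in $G$.

Form a sample $\cR$ by taking each member independently with probability $q:=1/(6k)$. Call one of the $N$ pairs $\{A,B\}$ \emph{clean} if the members of $\cR$ that meet $P_{AB}$ are exactly $A$ and $B$. At most $3k$ other members meet $P_{AB}$, so the pair is clean with probability at least $q^2(1-3kq)=q^2/2$.

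For a clean pair $\{A,B\}$, the sets of sampled members containing $z_A$, $u_{AB}$, and $z_B$ are exactly
\[
\{A\},\qquad\{A,B\},\qquad\{B\},
\]
respectively. So on the paths of the clean pairs, different members have different centers, different pairs have different middle blocks, and no middle block is a center. In other words, these paths form the $1$-subdivision of the graph whose edges are the clean pairs and whose vertices are the members in such pairs. Hence there are at most $d|\cR|$ clean pairs. Taking expectations gives $Nq^2/2\le dqm$, that is, $N\le12dkm$. This proves the first claim.

The first claim applies to every subfamily. So every nonempty subfamily has a member that meets at most $24dk+2k-2$ others in it. Repeatedly remove a member that meets the fewest remaining ones. Then color the members in reverse order of removal, giving each the first color not yet used on a member that it meets. This uses at most $24dk+2k-1$ colors.
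\end{proof}

\subsection{General, Planar, and Minor-Free Graphs}\label{sec:classes}

What remains is standard edge counting, and districts play no further role. For minor-free graphs we use a weak form of Mader's theorem~\cite{Mad68}. We prove it for completeness, starting from his idea of passing to a minimal minor.

\begin{lemma}\label{lem:density}
Every graph $G$ has $d(G)\le\sqrt n$. If $G$ is planar, then $d(G)<3$. If $G$ is $H$-minor-free and $h=|V(H)|$, then $d(G)<3h^2$.
\end{lemma}

\begin{proof}
Suppose that the $1$-subdivision of $J$ is a subgraph of $G$. Then $J$ is a minor of $G$.

\emph{General graphs.} Each edge of $J$ has its own middle vertex in $G$, so $|E(J)|\le n$. Multiplying by $|E(J)|\le|V(J)|^2$ gives $|E(J)|\le\sqrt n\,|V(J)|$.

\emph{Planar graphs.} Here $J$ is planar, so $|E(J)|<3|V(J)|$ by Euler's formula.

\emph{Minor-free graphs.} Let $D:=3h^2$ and suppose that $|E(J)|\ge D|V(J)|$. We find a $K_h$ minor, and hence an $H$ minor, in $G$. Replace $J$ by a minimal minor satisfying this inequality. Then equality holds and no vertex is isolated. Also, every edge lies in at least $D$ triangles, since otherwise contracting it would remove one vertex and at most $D$ edges. The neighbors of a vertex of minimum degree therefore induce a graph $Q$ with at most $2D$ vertices and minimum degree at least $D$.

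Call two distinct vertices of $Q$ \emph{linked} if they have at least $h^2$ common neighbors in $Q$. Among any three vertices some two are linked, as otherwise their neighborhoods would cover more than $3D-3h^2=2D$ vertices. Take a maximal pairwise linked set $X$. If $|X|<h$, then each of the more than $D-h\ge h^2$ other vertices is unlinked to some vertex of $X$. So one vertex of $X$ is unlinked to at least $h$ vertices, and these must be pairwise linked. In either case we have $h$ pairwise linked vertices. Since $h+\binom h2\le h^2$, we can greedily give each pair of them its own common neighbor outside these $h$ vertices. This is a subdivision of $K_h$.
\end{proof}

\subsection[Proof of Theorem 1]{Proof of Theorem~\ref{thm:main}}\label{sec:together}

If $\OPT=0$, the oracle of Lemma~\ref{lem:oracle} finds no balanced star of positive weight, and the empty output is optimal. Otherwise, Algorithm~\ref{alg:main} makes at most $n^2$ oracle calls, each with $y(V)<n^2$, and colors at most $n^2$ stars. So it runs in polynomial time. Every color class is a $c$-balanced star districting. By Lemmas~\ref{lem:doubling} and~\ref{lem:coloring}, the heaviest class $\cT$ satisfies
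\[
w(\cT)\ge\frac{w(\cF)}{(24\,d(G)+2)\,k}\ge\frac{\OPT}{216\,d(G)+18},
\]
where $k$ is the depth of $\cF$. Lemma~\ref{lem:density} now gives (1), (2), and (3). Trees and outerplanar graphs are planar, which gives (4).\qed

\paragraph{Remarks.}
Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} proved that every $K_h$-minor-free graph $J$ has $O(h\sqrt{\log h})\cdot|V(J)|$ edges. Using this in place of the last part of Lemma~\ref{lem:density} improves (3) to $O(h\sqrt{\log h})$.

For $c=2$ and polynomially bounded populations, the oracle can use the exact signature $(y(S),p_1(S),p_2(S))$ without rounding. No other step uses $c>2$, so Theorem~\ref{thm:main} holds in that case as well.

\begin{thebibliography}{99}
\small

\bibitem{ACCLS09}
G.~Aloupis, J.~Cardinal, S.~Collette, S.~Langerman, and S.~Smorodinsky.
Coloring geometric range spaces.
\emph{Discrete Comput. Geom.}, 41(2):348--362, 2009.

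\bibitem{BKS23}
S.~Bhattacharya, P.~Kiss, and T.~Saranurak.
Dynamic algorithms for packing-covering LPs via multiplicative weight updates.
In \emph{SODA}, 2023.

\bibitem{Cha11}
P.~Chalermsook.
Coloring and maximum independent set of rectangles.
In \emph{APPROX}, 2011.

\bibitem{CH12}
T.~M. Chan and S.~Har-Peled.
Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete Comput. Geom.}, 48(2):373--392, 2012.

\bibitem{CCDGHY26}
H.-L. Chen, P.-Y. Chou, P.~Dharangutte, J.~Gao, S.-E. Huang, and F.-Y. Yu.
Packing compact subgraphs with applications to districting.
In \emph{FORC}, LIPIcs 368, Article 10, 2026. arXiv:2604.09522.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4(5):387--421, 1989.

\bibitem{DGHY25}
P.~Dharangutte, J.~Gao, S.-E. Huang, and F.-Y. Yu.
Hardness and approximation algorithms for balanced districting problems.
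In \emph{FORC}, LIPIcs 329, Article 4, 2025. Theorem numbers refer to arXiv:2501.17277.

\bibitem{GK07}
N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional packing problems.
\emph{SIAM J. Comput.}, 37(2):630--652, 2007.

\bibitem{HQ17}
S.~Har-Peled and K.~Quanrud.
Approximation algorithms for polynomial-expansion and low-density graphs.
\emph{SIAM J. Comput.}, 46(6), 2017. arXiv:1501.00721.

\bibitem{IK75}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{J. ACM}, 22(4):463--468, 1975.

\bibitem{Kos84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem{Mad68}
W.~Mader.
Homomorphies\"atze f\"ur Graphen.
\emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{MP13}
P.~Micek and R.~Pinchasi.
Note on the number of edges in families with linear union-complexity.
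arXiv:1312.1678, 2013.

\bibitem{NO12}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\bibitem{Tho84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\end{thebibliography}

\end{document}
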